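\documentclass[12pt]{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Share}{\mathsf{Share}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\POLY}{\mathrm{POLY}_{d,m}(\F)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A Short Proof of the Labelweight Characterization of Linear Homomorphic Secret Sharing}
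\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Homomorphic Secret Sharing} (HSS), $s$ servers hold shares of some secrets, and each sends one message from which a client recovers a function of those secrets. Blackwell and Wootters (ITCS 2024) showed that the $t$-private linear HSS schemes for degree-$d$ polynomials with optimal download rate correspond to linear codes of rate $(s-dt)/s$ and \emph{labelweight} at least $dt+1$.

We give a short, self-contained proof of their theorem. From a scheme we obtain the labelweight bound by taking an alternating sum of $2^d$ executions. From a code we obtain a scheme by a one-line formula for the servers' messages. The proof works at every download rate, and the first direction allows an arbitrary, possibly non-linear, sharing algorithm. We also rederive the known consequences for amortization.
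\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{Homomorphic Secret Sharing} (HSS) scheme lets servers compute on secret-shared data without talking to one another~\cite{BGILT18}. An algorithm $\Share$ splits each secret among $s$ servers, keeping it hidden from any $t$ of them. Given a function, each server applies an algorithm $\Eval$ to its own shares and sends the result to a client. The client runs $\Rec$ on these messages to obtain the value of the function.

We consider schemes that evaluate $\ell$ polynomials of degree at most $d$ over a finite field $\F$, each on its own secrets. The number $\ell$ is the \emph{amortization parameter}. If the client downloads $n$ field elements in total, the \emph{download rate} is $\ell/n$. Fosli, Ishai, Kolobov and Wootters~\cite{FIKW22} proved that the best rate of a \emph{linear} scheme, meaning one with linear $\Share$ and $\Rec$, is $(s-dt)/s$. Blackwell and Wootters~\cite{BW23} then determined exactly which maps $\Rec$ occur at this rate, and later extended the answer to all rates~\cite{BW24}. The purpose of this paper is to prove that characterization more simply.

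\subsection{Main Results}

Label each downloaded symbol by the server that sends it. The \emph{labelweight} of a vector in $\F^n$ is the number of different labels on its nonzero entries.

\begin{theorem}[\cite{BW23,BW24}. Informal, see Theorem~\ref{thm:main}]\label{thm:informal}
A matrix $G\in\F^{\ell\times n}$ is the reconstruction map of a $t$-private linear HSS scheme for degree-$d$ polynomials if and only if it generates a code of dimension $\ell$ whose nonzero codewords all have labelweight at least $dt+1$.
\end{theorem}

The case $\ell/n=(s-dt)/s$ is the main theorem of~\cite{BW23}. Our contribution is the proof, which occupies about a page in Section~\ref{sec:equiv} and uses no outside results. It retains the additional features of the original: the forward direction applies to every non-trivial class of polynomials, and the converse is constructive and accepts any generator matrix. It also shows that the forward direction needs no linearity of $\Share$.

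In Section~\ref{sec:codes} we recover the applications in~\cite{BW23}: the form of the generator matrices at optimal rate, and the nearly matching bounds on $\ell$.

\subsection{Technical Overview}

The labelweight condition says that any target in $\F^\ell$ can be written as $G\bw$, with $\bw$ zero on the symbols of any $dt$ chosen servers. One direction of the proof produces such vectors $\bw$ from a scheme, and the other builds a scheme out of them.

\paragraph{From schemes to codes.}
Suppose that the first polynomial is $X_1X_2$, and let $T_1,T_2$ be two sets of $t$ servers. By privacy, we can fix a sharing of $x_1=0$ and a sharing of $x_1=1$ that look the same to $T_1$. Do likewise for $x_2$ and $T_2$, and freeze all other shares. If $\bz(x_1,x_2)$ is the resulting download, then in
\[
\bw=\bz(1,1)-\bz(1,0)-\bz(0,1)+\bz(0,0)
\]
the messages of $T_1$ cancel, and so do those of $T_2$. Yet $G\bw$ is the first unit vector. Degree $d$ is handled in the same way with $2^d$ terms.

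\paragraph{From codes to schemes.}
In CNF sharing, a secret is a sum of pieces, each hidden from $t$ servers. A product of at most $d$ pieces is therefore known to all but at most $dt$ servers. We deliver each such product to the client along a vector $\bw$ that is zero on those servers, and add up the results.

\subsection{Related Work}

\paragraph{Earlier proofs.}
We use the numbering of the arXiv version of~\cite{BW23}. Its forward direction (Lemmas 9, 11 and 12, building on~\cite{FIKW22}) assumes CNF sharing, represents the servers' messages as polynomials in the shares, and finds a monomial that is missing from them. Full rank of $G$ is proved separately, and other linear sharing schemes are reached through the conversion theorem of~\cite{CDI05}. One alternating sum replaces all of these steps here.

Its converse (Lemma 13 through Claim 18) first shows that the labeling is balanced and reduces to a single monomial. It then encodes $\Eval$ as the solution of $\ell^2\binom{s}{t}^d$ linear equations, and proves that a solution exists and is correct. The follow-up~\cite{BW24} replaces balancedness by a rank lemma, which is one direction of our Lemma~\ref{lem:span}, and otherwise follows the same plan. Our converse needs neither the reduction nor the global system. It amounts to writing down a solution of that block-diagonal system directly.

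\paragraph{Sources of the ideas.}
Multiplying CNF shares piece by piece is classical; see~\cite{Mau06}. Attaching a fixed vector to each piece is the share conversion of Cramer, Damg{\aa}rd and Ishai~\cite{CDI05}. The two are combined in the constructions of~\cite{FIKW22}, which also relates the case $d=1$ to the distance of codes. Our converse uses these same ideas.

Cancellation over a Boolean cube is a standard device, familiar from finite differences and from multiparty communication complexity~\cite{BNS92}. The closest precedent for our forward direction is the theorem of Barkol, Ishai and Weinreb~\cite{BIW10} that additive shares of a product of $d$ secrets can be computed locally only if $s>dt$, even for non-linear sharing. They use a quantitative argument inspired by communication complexity. That bound is the case $G=(1,\ldots,1)$ of Lemma~\ref{lem:forward}. Finally, labelweight also appears in coding theory as the weight function of the error-block codes of Feng, Xu and Hickernell~\cite{FXH06}.

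\subsection{Open Questions and Future Directions}

The bounds of~\cite{BW23} leave at most one value of $\ell$ undecided for each choice of $s,d,t$ and $\F$, and we do not narrow that gap. Also, the converse uses CNF shares, which have length $\binom{s-1}{t}$. It would be interesting to know which matrices $G$ can be used with much shorter shares.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions, Section~\ref{sec:equiv} the complete proof of the characterization, and Section~\ref{sec:codes} the applications. Section~\ref{sec:equiv} does not depend on Section~\ref{sec:codes}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} Throughout, $\F$ is a finite field of size $q$, and $s,t,d,m,\ell,n$ are positive integers with $m\ge d$. We write $[n]=\{1,\ldots,n\}$, and $\be_1,\ldots,\be_\ell$ for the standard basis of $\F^\ell$. Our model is that of~\cite{BW23}.

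\subsection{Polynomial Function Classes}

Let $\POLY$ be the set of polynomials in $\F[X_1,\ldots,X_m]$ of total degree at most $d$. A tuple $\bff=(f_1,\ldots,f_\ell)\in\POLY^\ell$ acts on $\ell m$ secrets $\bx=(\bx^{(1)},\ldots,\bx^{(\ell)})\in(\F^m)^\ell$ by
\[
\bff(\bx)=\bigl(f_1(\bx^{(1)}),\ldots,f_\ell(\bx^{(\ell)})\bigr)\in\F^\ell .
\]
A class $\cF\subseteq\POLY^\ell$ is \emph{non-trivial} if it has a member $\bff$ in which every $f_i$ contains a monomial involving at least $d$ distinct variables. Because of the degree bound, such a monomial is a product of exactly $d$ distinct variables. Since $m\ge d$, the full class $\POLY^\ell$ is non-trivial.

\subsection{Homomorphic Secret Sharing}

\begin{definition}[HSS with linear reconstruction]
A \emph{$t$-private, $s$-server HSS scheme} for $\cF\subseteq\POLY^\ell$, with \emph{reconstruction matrix} $G\in\F^{\ell\times n}$ and \emph{labeling} $\cL:[n]\to[s]$, consists of the following maps.
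\begin{itemize}
\item $\Share$ takes a secret in $\F$ and a uniform seed from a finite set, and returns one share for each server. We call a possible output a \emph{sharing} of the secret. The $\ell m$ secrets are shared with independent seeds.
\item $\Eval$ determines a vector $\bz\in\F^n$. Server $\lambda$ computes the entries $z_r$ with $\cL(r)=\lambda$, as arbitrary functions of $\bff\in\cF$ and of its own shares.
\item $\Rec$ outputs $G\bz$.
\end{itemize}
We require two properties.
\begin{itemize}
\item \textbf{Correctness:} $G\bz=\bff(\bx)$ for all $\bff\in\cF$, all secrets $\bx$ and all seeds.
\item \textbf{Privacy:} for each set of at most $t$ servers, the joint distribution of their shares of a secret is the same for all values of that secret.
\end{itemize}
The \emph{download rate} is $\ell/n$. The scheme is \emph{linear} if $\Share$ is $\F$-linear in the secret and the seed together.
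\end{definition}

\subsection{CNF Sharing}

For $t<s$, the \emph{$t$-CNF sharing}~\cite{ISN89} of $x\in\F$ chooses \emph{pieces} $y_T\in\F$, indexed by the $t$-element sets $T\subseteq[s]$, uniformly subject to $\sum_T y_T=x$. The piece $y_T$ is given to every server outside $T$. This sharing is linear. It is $t$-private because any $t$ servers all miss some piece, and the remaining pieces are jointly uniform whatever $x$ is.

\subsection{Linear Codes and Labelweights}

A matrix $G\in\F^{\ell\times n}$ of rank $\ell$ is a \emph{generator matrix} of its row span $\cC$, which is a code of dimension $\ell$ and \emph{rate} $\ell/n$. Given $\cL:[n]\to[s]$, the \emph{labelweights} of a vector $\bc\in\F^n$ and of $\cC$ are
\[
\Delta_\cL(\bc)=|\{\cL(r):c_r\ne0\}|,
\qquad
\Delta_\cL(\cC)=\min_{\mathbf 0\ne\bc\in\cC}\Delta_\cL(\bc).
\]
We say that $\bw\in\F^n$ \emph{avoids} a set $U\subseteq[s]$ if $w_r=0$ whenever $\cL(r)\in U$. We do not require $\cL$ to be surjective; at optimal rate this is automatic, by Theorem~\ref{thm:limits}.

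\section{Linear HSS Schemes and Labelweight Codes}\label{sec:equiv}

Here is the formal version of Theorem~\ref{thm:informal}.

\begin{theorem}\label{thm:main}
For $G\in\F^{\ell\times n}$ and $\cL:[n]\to[s]$, the following are equivalent.
\begin{itemize}
\item[(a)] Some $t$-private HSS scheme for some non-trivial $\cF\subseteq\POLY^\ell$ has reconstruction matrix $G$ and labeling $\cL$.
\item[(b)] $G$ has rank $\ell$, and its row span $\cC$ satisfies $\Delta_\cL(\cC)\ge dt+1$.
\item[(c)] Some $t$-private linear HSS scheme for all of $\POLY^\ell$, using $t$-CNF sharing, has reconstruction matrix $G$ and labeling $\cL$.
\end{itemize}
When these hold, the download rate of the schemes and the rate of $\cC$ both equal $\ell/n$.
\end{theorem}

Clearly (c) implies (a), and the statement about rates holds by definition. The remaining implications pass through the following condition:
\begin{equation}\tag{$\star$}\label{eq:star}
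\{G\bw:\bw\text{ avoids }U\}=\F^\ell
\qquad\text{for every }U\subseteq[s]\text{ with }|U|\le dt.
\end{equation}

\begin{lemma}\label{lem:span}
Condition (b) is equivalent to \eqref{eq:star}.
\end{lemma}

\begin{proof}
The set in \eqref{eq:star} is the span of the columns of $G$ labeled outside $U$. It is a proper subspace exactly when some $\bv\ne\mathbf 0$ is orthogonal to these columns, that is, when all nonzero entries of $\bv^{\top}G$ have labels in $U$. So \eqref{eq:star} fails exactly when $\Delta_\cL(\bv^{\top}G)\le dt$ for some $\bv\ne\mathbf 0$. This is the negation of (b), the case $\bv^\top G=\mathbf 0$ being a failure of full rank.
\end{proof}

\subsection{HSS Schemes Give Good Labelweight Codes}

For a scalar- or vector-valued function $h$ on $\{0,1\}^d$, put
\[
\partial h=\sum_{\bb\in\{0,1\}^d}(-1)^{d-(b_1+\cdots+b_d)}\,h(\bb).
\]
If $h$ does not depend on some bit $b_k$, then the terms cancel in pairs and $\partial h=0$. On the other hand, $\partial(b_1\cdots b_d)=1$.

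\begin{lemma}\label{lem:forward}
Condition (a) implies \eqref{eq:star}.
\end{lemma}

\begin{proof}
Let $\bff\in\cF$ witness non-triviality. Fix $i\in[\ell]$ and a set $U$ of at most $dt$ servers, and write $U=T_1\cup\cdots\cup T_d$ with each $|T_k|\le t$. After renaming variables, $f_i$ contains $X_1\cdots X_d$ with a coefficient $\alpha\ne0$.

By privacy, for each $k\in[d]$ there are a sharing $Y_k^0$ of $0$ and a sharing $Y_k^1$ of $1$ that agree on $T_k$. For $\bb\in\{0,1\}^d$, run the scheme on $\bff$ as follows. For $k\in[d]$, set $x^{(i)}_k=b_k$ and use the sharing $Y_k^{b_k}$. Set all other secrets to $0$, with sharings that do not depend on $\bb$. Let $\bx(\bb)$ be the secrets and $\bz(\bb)$ the download, and put $\bw=\partial\bz$.

The shares of a server in $T_k$ do not depend on $b_k$, so neither do its entries of $\bz(\bb)$. Hence $\bw$ avoids $U$. By correctness,
\[
G\bw=\partial\bigl(G\bz(\bb)\bigr)=\partial\bigl(\bff(\bx(\bb))\bigr)=\alpha\,\be_i .
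\]
For the last equality, note that every monomial of $\bff(\bx)$ other than $x^{(i)}_1\cdots x^{(i)}_d$ omits one of these $d$ variables, since its degree is at most $d$. It therefore contributes zero. Thus the subspace in \eqref{eq:star} contains every $\be_i$.
\end{proof}

\subsection{Good Labelweight Codes Give HSS Schemes}

\begin{lemma}\label{lem:converse}
Condition \eqref{eq:star} implies (c).
\end{lemma}

\begin{proof}
Only $\mathbf 0$ avoids $[s]$, so \eqref{eq:star} forces $s>dt$. Share the secrets by $t$-CNF sharing, which is linear and $t$-private, and let $\by$ be the list of all pieces. Given $\bff\in\POLY^\ell$, replace each secret by the sum of its pieces and expand:
\[
\bff(\bx)=\sum_\mu \mu(\by)\,\ba_\mu .
\]
Here $\mu$ ranges over monomials of degree at most $d$ in the pieces, and $\ba_\mu\in\F^\ell$ depends only on $\bff$. Let $U_\mu$ be the set of servers that lack some piece occurring in $\mu$. Each piece is hidden from $t$ servers, so $|U_\mu|\le dt$. By \eqref{eq:star}, we may fix in advance a vector $\bw_\mu$ that avoids $U_\mu$ and satisfies $G\bw_\mu=\ba_\mu$. Define $\Eval$ by
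\begin{equation}\label{eq:eval}
\bz=\sum_\mu\mu(\by)\,\bw_\mu .
\end{equation}
If $\mu$ contributes to $z_r$, then $\cL(r)\notin U_\mu$, so server $\cL(r)$ can compute $z_r$ from its own pieces. Finally, $G\bz=\sum_\mu\mu(\by)\,\ba_\mu=\bff(\bx)$.
\end{proof}

Lemmas~\ref{lem:span}, \ref{lem:forward} and~\ref{lem:converse} complete the proof of Theorem~\ref{thm:main}.

\begin{remark}[Constructing $\Eval$]
Each monomial of $\bff$ expands into at most $\binom{s}{t}^d$ terms. Each $\bw_\mu$ is found by Gaussian elimination on a submatrix of $G$.
\end{remark}

\begin{example}\label{ex:parity}
Take the example of~\cite[Appendix B]{BW23}, with $\F=\F_2$, $s=3$, $d=t=1$, the identity labeling, and $G=\left(\begin{smallmatrix}1&0&1\\0&1&1\end{smallmatrix}\right)$. The client wants $x=y_1+y_2+y_3$ and $x'=y'_1+y'_2+y'_3$, and server $\lambda$ lacks $y_\lambda$ and $y'_\lambda$. Formula~\eqref{eq:eval} reads
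\[
\bz=y_1\,(0,1,1)+(y_2+y_3)\,(1,0,0)+y'_2\,(1,0,1)+(y'_1+y'_3)\,(0,1,0),
\]
and indeed $z_1+z_3=x$ and $z_2+z_3=x'$.
\end{example}

\section{Labelweight Codes of Optimal Rate}\label{sec:codes}

We now rederive the applications in~\cite{BW23}, using standard arguments about maximum distance separable codes. Write $\kappa=s-dt$. For $\Lambda\subseteq[s]$, let $G(\Lambda)$ consist of the columns of $G$ with labels in $\Lambda$. By Theorem~\ref{thm:main}, the next two statements apply equally to HSS schemes.

\begin{theorem}[Limitations \cite{FIKW22,BW23}]\label{thm:limits}
Suppose that $G$ and $\cL$ satisfy (b). Then $\kappa\ge1$ and $\ell/n\le\kappa/s$. If $\ell/n=\kappa/s$, then:
\begin{itemize}
\item[(i)] $\ell=j\kappa$ for a positive integer $j$, and each label is used exactly $j$ times;
\item[(ii)] $q^j\ge\max\{\kappa,dt\}+1$, provided that $\min\{\kappa,dt\}\ge2$.
\end{itemize}
\end{theorem}

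\begin{theorem}[Construction \cite{BW23}]\label{thm:construction}
Let $j,\kappa\ge1$ and $Q=q^j$. Suppose that $s\le Q+1$, or that $s=Q+2$ with $Q$ even and $\kappa\in\{3,Q-1\}$. Then there are explicit $G$ and $\cL$ satisfying (b) with $\ell=j\kappa$ and $n=js$.
\end{theorem}

\begin{remark}
The proviso in (ii) is missing from the statement of~\cite[Theorem 20]{BW23}, although it is assumed in Lemma 23 there. It cannot be dropped: Example~\ref{ex:parity} has $q^j=2$ and $\kappa=2$.
\end{remark}

\subsection{Limitations and Generator Matrices}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
A labelweight is at most $s$, so $\kappa\ge1$. By Lemma~\ref{lem:span}, $G(\Lambda)$ has rank $\ell$ whenever $|\Lambda|=\kappa$, so it has at least $\ell$ columns. Averaging over all such $\Lambda$ gives $\kappa n/s\ge\ell$. If equality holds, every such $G(\Lambda)$ is square and invertible. Since $0<\kappa<s$, exchanging one label of $\Lambda$ for another shows that all labels are used equally often. This proves (i).

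For (ii), put $Q=q^j$ and view $\F^n$ as $s$ blocks of length $j$, one for each label. Let $\cD\subseteq\F^n$ be a subspace of dimension $jh$, where $2\le h\le s$, in which no nonzero vector vanishes on $h$ blocks. Projection of $\cD$ to any $h$ blocks is injective, hence bijective. So exactly $Q^2-1$ nonzero vectors of $\cD$ vanish on the first $h-2$ blocks. For each of the other $s-h+2$ blocks, exactly $Q-1$ of these vectors vanish on that block too, and no vector does so for two such blocks. Thus $(s-h+2)(Q-1)\le Q^2-1$, which gives $Q\ge s-h+1$.

Because every $G(\Lambda)$ with $|\Lambda|=\kappa$ is invertible, this applies both to $\cD=\cC$ with $h=\kappa$ and to $\cD=\ker G$ with $h=dt$. We get $Q\ge dt+1$ and $Q\ge\kappa+1$.
\end{proof}

The same facts describe the generator matrices at optimal rate. After reordering coordinates, $\cL(r)=\lceil r/j\rceil$, and since $G([\kappa])$ is invertible, the code has a generator matrix $[\,I\mid A\,]$. Here $A$ is a $\kappa\times dt$ array of $j\times j$ blocks.

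\begin{lemma}[{\cite[Lemma 22]{BW23}}]
With this labeling, $G=[\,I\mid A\,]$ satisfies (b) if and only if every square sub-array of blocks of $A$ is invertible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span}, (b) holds exactly when $G(\Lambda)$ is invertible for all $\Lambda$ of size $\kappa$. Let $\Lambda$ select the block columns $S$ of $I$ and $V$ of $A$. Then $\det G(\Lambda)$ equals, up to sign, the determinant of the sub-array of $A$ with block rows $[\kappa]\setminus S$ and block columns $V$. Every square sub-array arises in this way.
\end{proof}

\subsection{A Nearly Matching Construction}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Under the stated hypotheses, there is an explicit $\F_Q$-linear code of length $s$, dimension $\kappa$ and Hamming distance $s-\kappa+1=dt+1$; see~\cite[Chapter 11]{MS77}. For $s\le Q+1$, evaluate the polynomials of degree less than $\kappa$ at $s$ points of $\F_Q\cup\{\infty\}$, where the value at $\infty$ is the coefficient of $X^{\kappa-1}$. For $s=Q+2$, take the code generated by the matrix with columns $(1,\beta,\beta^2)$ for $\beta\in\F_Q$, $(0,1,0)$ and $(0,0,1)$, or take its dual.

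Write each symbol in a basis of $\F_Q$ over $\F$, and give the $j$ coordinates of the $\lambda$th symbol the label $\lambda$. The result is an $\F$-linear code of length $js$ and dimension $j\kappa$, whose labelweight is the original Hamming distance.
\end{proof}

\end{document}
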